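\documentclass[11pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tbif}{T_{\mathrm{bif}}}
\newcommand{\mubif}{\mu_{\mathrm{bif}}}
\newcommand{\poly}{\mathrm{Poly}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\co}[1]{^{\circ {#1}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

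\title{Polynomial Julia sets of zero area and the higher bifurcation currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polynomial of any degree whose Julia set has zero area, and suppose that no cycle of parabolic components of $f$ attracts two critical points. We show that $f$ belongs to the support of $\tbif^m$ if and only if at least $m$ of its critical points lie outside the attracting basins. Each further critical point in a parabolic basin costs at most one power of $\tbif$. We also show, with a quantitative estimate, that the support of the bifurcation measure is the closure of the set of polynomials whose filled Julia set is connected and has zero area.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 2$ and put $N=d-1$. Monic centred polynomials of degree $d$ form a space $\poly_d\simeq\C^N$. Each of them has $N$ critical points in $\C$, which we always count with multiplicity. We write $J_f$ and $K_f$ for the Julia set and the filled Julia set of $f$, and $\mathcal C_d$ for the connectedness locus. A critical point is \emph{active} at a parameter if its iterates, as functions of the parameter, do not form a normal family there. By \cite{MSS83,Ly83}, the dynamics bifurcates exactly where some critical point is active.

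The bifurcation locus is the support of DeMarco's current $\tbif$ \cite{DeM01}. Its powers $\tbif^m$, introduced by Bassanelli and Berteloot \cite{BB07}, record the parameters at which $m$ critical points bifurcate independently. The top power is the bifurcation measure $\mubif$. The supports of these currents are nested, and we set
\[\rank(f)=\max\{m\geq 0: f\in\supp\tbif^m\}.\]

These supports have been described as closures. For instance, $\supp\tbif^m$ is the closure of the set of maps with $m$ critical points landing on repelling cycles, and also of the set of maps with $m$ indifferent cycles \cite{BB07,DF08,BE09,Ga12,Du13,Ga14}. Such descriptions do not say how to read the rank of a given map from its dynamics. Apart from the two classes just mentioned, the main sufficient condition is that of Astorg, Gauthier, Mihalache and Vigny \cite{AGMV19}, which is based on expansion along the critical orbits.

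There is an obvious candidate for the rank. Let $k(f)$ be the number of critical points of $f$ which do not lie in an attracting basin, the basin of infinity included. Only these can be active, so $\rank(f)\leq k(f)$. Equality may fail. Douady found a cubic polynomial with two active critical points outside $\supp\mubif$ \cite[Example 6.13]{DF08}, and Inou and Mukherjee found others \cite{IM20}. In these examples the two critical points share a parabolic basin. Dujardin asked whether a Siegel disk capturing a critical orbit can tie two critical points together in the same way. Astorg, Cheraghi and Ch\'eritat \cite{ACC24} showed that it cannot, for cubic polynomials with a fixed Siegel disk. This leaves many other conceivable ties: several critical points may be recurrent and accumulate on one another, lie on the boundary of one Siegel disk, or take part in the same infinite sequence of renormalisations.

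We prove that, when the Julia set has zero area, shared parabolic basins are the only obstruction. Let $e(f)$ be the number of critical points in the parabolic basins of $f$, minus the number of cycles of parabolic Fatou components. Each such cycle attracts a critical point. So $e(f)\geq0$, with equality if and only if none of these cycles attracts two critical points.

\begin{theo}\label{th:main}
Let $f\in\poly_d$ have a Julia set of zero area. Then
\[k(f)-e(f)\leq\rank(f)\leq k(f).\]
\end{theo}

No expansion, combinatorial or arithmetic condition is imposed. Douady's example has $k=2$, $e=1$ and rank $1$, so the term $e(f)$ cannot be dropped.

\begin{coro}
Suppose that $J_f$ has zero area and that $e(f)=0$. Then $f\in\supp\tbif^m$ if and only if at least $m$ critical points are active at $f$. In particular, $f\in\supp\mubif$ if and only if $J_f$ is connected and $f$ has no attracting cycle in $\C$.
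\end{coro}

Julia sets of positive area exist \cite{BC12}, and Theorem~\ref{th:main} does not cover them. A stable polynomial has no indifferent cycle and has rank $0$. Hence the theorem without its hypothesis would imply the density of hyperbolicity in $\poly_d$. For the bifurcation measure, however, we obtain a description which applies to every polynomial.

\begin{theo}\label{th:dist}
There is a constant $C$, depending only on $d$, such that for every $f\in\mathcal C_d$,
\[\dist(f,\supp\mubif)\leq C\sqrt{\area K_f}.\]
\end{theo}

\begin{coro}\label{co:closure}
The support of $\mubif$ is the closure of $\{f\in\mathcal C_d:\area K_f=0\}$. A polynomial lies outside this support if and only if the connected filled Julia sets of nearby polynomials have areas bounded away from zero.
\end{coro}

Theorem~\ref{th:dist} is a short consequence of Gronwall's area formula, and it serves as a model for Theorem~\ref{th:main}. If the rank of $f$ were too small, stable subvarieties of large dimension would pass arbitrarily close to $f$. Along suitable curves in them, most of the Fatou set moves conformally. The area of the rest of the plane is then strictly superharmonic and is almost zero near $f$, which contradicts the maximum principle. The main difficulty is that critical points of $J_f$ may enter the Fatou set after perturbation. We control them in Section~\ref{S:area} with a superharmonic modulus, in the spirit of Miyachi's work on extremal length \cite{Mi15}.

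This argument does not account for critical points captured by Siegel disks, which are treated in Section~\ref{S:capture}. There we borrow from \cite{ACC24} and \cite{Ch20} the idea of studying the exponential size of $f\co{q_n}-\id$ at nearby parabolic parameters. We also use the recent theorem that Siegel disks of polynomials have Brjuno rotation numbers \cite{DLZ26,BCR26}.

\section{From indifferent cycles to critical relations}\label{S:weight}

\subsection{Stable families}
We use the following facts from \cite{MSS83,Ly83}; see also \cite[Chapter 4]{McM94}. A holomorphic family with marked critical points is stable if and only if no critical point is active. In a stable family over a disk, the Julia set and the periodic points move holomorphically, and the motion respects the dynamics and the multiplicities. Indifferent cycles then have constant multipliers, and a critical orbit which meets the Julia set follows the motion. Near an unstable parameter there are parameters at which an active critical point lands on a repelling cycle, and parameters with a non-persistent indifferent cycle. Holomorphic motions over a disk extend to the whole plane \cite{Sl91}.

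\subsection{The weight of a polynomial}
\begin{defi}
The \emph{weight} $w(g)$ of a polynomial $g$ is the sum of the number of its critical points which land on repelling cycles, the number of its irrationally indifferent cycles, and the number of its cycles of parabolic components.
\end{defi}

Given $g\in\poly_d$, we mark its critical points and one point in each indifferent cycle. The polynomials $h$ equipped with marked critical points and with marked solutions of the corresponding equations $h\co m(z)=z$ form an affine algebraic set $M$. It has pure dimension $N$ and is finite over $\poly_d$. We view $g$ as a point of $M$. The \emph{equations of $g$} are the following.
\begin{enumerate}
\item[(a)] For each critical point $c$ landing on a repelling cycle, the corresponding relation $h\co{(n+m)}(c)=h\co n(c)$.
\item[(b)] For each indifferent cycle, the equation which fixes its multiplier.
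\item[(c)] For each parabolic cycle, the vanishing of the Taylor coefficients of $h\co{mq}$ at the marked point, of orders $q+1,2q+1,\dots,(\nu-1)q+1$. Here $m$ is the period, $q$ is the order of the multiplier, and $\nu$ is the number of cycles of components attached to the cycle.
\end{enumerate}
There are $w(g)$ equations. The multiplicity of the fixed point in (c) is always congruent to $1$ modulo $q$. So, near $g$, (b) and (c) say that the indifferent cycles persist with their multipliers and multiplicities.

\begin{lem}\label{L:dim}
Any $l$ of the equations of $g$ define a subset of $M$ of pure dimension $N-l$ at $g$.
\end{lem}

\begin{proof}
Each equation lowers the dimension by at most one. It is therefore enough to show that an irreducible component $V\ni g$ of the zero set of all the equations satisfies $\dim V\leq N-w(g)$. After removing a proper algebraic subset from $V$, the marked cycles are distinct and have constant periods.

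If $\dim V>0$, the family parametrised by $V$ is unstable, by McMullen's theorem on stable algebraic families \cite{McM87}. Thus some cycle has a non-constant multiplier which crosses the unit circle. Mark this cycle, and fix its multiplier at an irrational rotation different from the previous multipliers. This gives a variety of dimension $\dim V-1$. Repeating the construction, we reach a polynomial which satisfies the equations of $g$ and has $\dim V$ further irrationally indifferent cycles.

By Epstein's form of the Fatou--Shishikura inequality \cite{Ep99}, the number of irrationally indifferent cycles plus the number of cycles of parabolic components is at most the number of critical points with infinite orbit. Hence $w(g)+\dim V\leq N$.
\end{proof}

The next statement is a variant of results in \cite{BE09,Ga14}.

\begin{prop}\label{P:weight}
For every $g\in\poly_d$ we have $\rank(g)\geq w(g)$.
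\end{prop}

\begin{proof}
Suppose that $g$ has an indifferent cycle, and omit the last equation attached to this cycle. By Lemma~\ref{L:dim}, there is a holomorphic disk through $g$ on which the other equations hold and the omitted one does not hold identically. Along this disk the multiplier or the multiplicity of the cycle changes, so the family is unstable at $g$. We find $g'$ arbitrarily close to $g$ with one more critical point landing on a repelling cycle, and with $w(g')\geq w(g)$.

By repetition, $g$ is a limit of maps with at least $w(g)$ critical points landing on repelling cycles. By Lemma~\ref{L:dim}, these relations intersect properly in the space of critically marked polynomials, which is isomorphic to $\C^N$. A proper intersection of $m$ such relations is contained in $\supp\tbif^m$ \cite[Theorem 6.2]{Ga12}, and this support is closed.
\end{proof}

\subsection{Siegel disks}\label{SS:siegel}
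The following result is Theorem I of Dudko, Luo and Zhang \cite{DLZ26}, whose proof uses \cite{BCR26}; see also \cite{Ge26}.

\begin{theo}\label{th:douady}
The rotation number of a periodic Siegel disk of a polynomial of degree at least two is a Brjuno number.
\end{theo}

In each cycle of Siegel disks of $g$ we choose one disk $\Delta_g$. Let $r(g)$ be its conformal radius, and let $\psi_g:\D(0,r(g))\to\Delta_g$ be the linearising map with $\psi_g'(0)=1$. For a non-linearisable indifferent cycle we put $r(g)=0$.

Let $g_n\to g$, and follow a cycle which is indifferent for all these maps, with rotation numbers $\theta_n\to\theta$. By compactness of univalent maps, $\limsup r(g_n)\leq r(g)$. Moreover, if $r(g_n)\geq\rho>0$ for all $n$, then $\psi_{g_n}\to\psi_g$ locally uniformly on $\D(0,\rho)$. In the other direction, let $\Phi$ be the Brjuno function. Avila, Buff and Ch\'eritat \cite[Theorem 3]{ABC04} proved that
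\begin{equation}\label{E:abc}
\Phi(\theta_n)\to\Phi(\theta)<\infty\quad\Longrightarrow\quad r(g_n)\to r(g).
\end{equation}
For a Brjuno number $\theta=[a_0;a_1,\dots]$, this applies to $\theta_n=\theta$, and to $\theta_n=[a_0;\dots,a_n,A_n,1,1,\dots]$ with $A_n\in\{1,2\}$.

A critical point $c$ is \emph{captured} if some iterate $g\co n(c)$ lies in a Siegel disk $\Delta_g$. We then put $y_c(g)=\psi_g^{-1}(g\co n(c))$, and call $|y_c(g)|/r(g)\in[0,1)$ the \emph{level} of $c$. Let $\kappa(g)$ be the number of captured critical points. By Theorem~\ref{th:douady} and \eqref{E:abc}, captures persist under perturbations which preserve the multiplier, and levels vary continuously.

In a stable family, $\log r$ is pluriharmonic; this is due to Sullivan, see \cite{Za16}. Locally $r=|v|$ with $v$ holomorphic. Then
\begin{equation}\label{E:normalised}
\Psi_g(\zeta)=\psi_g(v(g)\zeta)\quad(\zeta\in\D),\qquad x_c(g)=y_c(g)/v(g)
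\end{equation}
are holomorphic in $g$, and $|x_c|$ is the level of $c$.

\section{Area and the maximum principle}\label{S:area}

\subsection{The connectedness locus}
For $g\in\poly_d$, let $G_g$ be the Green function of $K_g$, and let
\[\psi^\infty_g(z)=z+\sum_{n\geq1}b_n(g)z^{-n}\]
be the inverse of the B\"ottcher coordinate. Write $g(z)=z^d+a_{d-2}z^{d-2}+\dots+a_0$, and compare coefficients in $\psi^\infty_g(z^d)=g(\psi^\infty_g(z))$. Each $b_n$ is a polynomial function of $g$. For $n\leq N$, the sum $b_n+a_{N-n}/d$ depends only on the $a_i$ with $i>N-n$. Hence $b=(b_1,\dots,b_N)$ is a polynomial automorphism from $\poly_d$ to $\C^N$. If $\psi^\infty_g$ is univalent on $\{|z|>R\}$, Gronwall's formula reads
\begin{equation}\label{E:gronwall}
\area\big(\C\setminus\psi^\infty_g(\{|z|>R\})\big)=\pi R^2-\pi\sum_{n\geq1}n|b_n(g)|^2R^{-2n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:dist} and Corollary~\ref{co:closure}]
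By \cite{DF08}, $\supp\mubif$ is the Shilov boundary of the compact set $\mathcal C_d$. So for $f\in\mathcal C_d$ there is a probability measure $\nu$ on $\supp\mubif$ with $\int Q\,d\nu=Q(f)$ for every polynomial function $Q$. Apply this to the $b_n$, and use \eqref{E:gronwall} with $R=1$:
\[\int\sum_n n|b_n(g)-b_n(f)|^2\,d\nu(g)=\int\sum_n n|b_n(g)|^2\,d\nu(g)-\sum_n n|b_n(f)|^2\leq\frac{\area K_f}{\pi}.\]
Thus some $g\in\supp\mubif$ satisfies $\pi\|b(g)-b(f)\|^2\leq\area K_f$. The theorem follows, because $b^{-1}$ is Lipschitz on bounded sets.

For the corollary, recall that the polynomials whose critical points all land on repelling cycles are dense in $\supp\mubif$ \cite{DF08}. Their filled Julia sets are connected and have zero area.
\end{proof}

\subsection{A superharmonic modulus}
Let $U\subsetneq\C$ be a simply connected domain, and let $p,y\in U$. We denote by $m(U;p,y)$ the modulus of the annulus obtained by removing from $U$ the hyperbolic geodesic from $p$ to $y$. It is a continuous function of the hyperbolic distance from $p$ to $y$, decreasing from $+\infty$ to $0$.

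The next lemma is an elementary instance of the plurisuperharmonicity of the reciprocal of extremal length \cite{Mi15}. The comparison with a torus appears in \cite[Section 3]{McM00}.

\begin{lem}\label{L:modulus}
Let $U_t$, $t\in\D$, be the images of $U$ under a holomorphic motion of $\C$. Let $p(t),y(t)\in U_t$ be holomorphic in $t$. Then $\min\{1,m(U_t;p(t),y(t))\}$ is continuous and superharmonic.
\end{lem}

\begin{proof}
Put $m(t)=m(U_t;p(t),y(t))$. Near a parameter where $p=y$ we have $m>1$. So it suffices to study $m$ near a parameter, say $t=0$, where $p\neq y$. On a small disk we may choose the motion so that it also follows $p$ and $y$.

The double cover $A_t$ of $U_t$ branched at $p(t)$ and $y(t)$ is an annulus of modulus $2m(t)$. The motion lifts to quasiconformal maps $A_0\to A_t$ whose Beltrami forms $\mu_t$ are holomorphic in $t$. In particular $m$ is continuous. Write $A_0=\{0<\im z<2m(0)\}/\Z$, and regard $\mu_t$ as a Beltrami form on the torus $\C/(\Z+2im(0)\Z)$. The deformed torus is $\C/(\Z+\tau(t)\Z)$, with $\tau$ holomorphic. It contains a conformal copy of $A_t$ homotopic to $\R/\Z$. Hence $2m(t)\leq\im\tau(t)$, with equality at $t=0$. As $\im\tau$ is harmonic, the mean of $m$ over small circles about $0$ is at most $m(0)$.
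\end{proof}

\subsection{Freezing the Fatou set}
The rest of this section is devoted to the following statement.

\begin{prop}\label{P:area}
If $J_f$ has zero area, then $f$ is a limit of polynomials $g$ with
\[w(g)+\kappa(g)\geq k(f)-e(f).\]
\end{prop}

In each cycle of attracting or parabolic components of $f$ we choose one component. If its period is $m$, there is a univalent map $\psi_f$ from a model domain $\Pi$ into this component, with $f\co m\circ\psi_f=\psi_f\circ L$. The model $L:\Pi\to\Pi$ is $z\mapsto\la z$ or $z\mapsto z^l$ on a small disk, or $z\mapsto z+1$ on a right half-plane. For the basin of infinity it is $z\mapsto z^d$ outside a large disk, and $\psi_f=\psi_f^\infty$.

We define an analytic subset $X_0$ of a neighbourhood of $f$ in $M$. First, we impose the equations (b) and (c) of $f$; let $w_0$ be their number. Next, we require the following:
\begin{itemize}
\item[(F)] Each $\psi_f$ continues holomorphically to maps $\psi_g$, with the same model. Each critical point $c$ which lies in an attracting or parabolic basin of $f$ satisfies $g\co{n_c}(c)=\psi_g(\zeta_c)$, with $n_c$ and $\zeta_c\in\Pi$ independent of $g$.
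\end{itemize}
Let us count the equations needed for a basin which contains $s$ critical points.

If the cycle is attracting but not superattracting, one equation fixes the multiplier. Some critical orbit in the basin does not land on the cycle, and we use it to normalise $\psi_g$. The other critical points need $s-1$ equations.

If the cycle is superattracting, we ask each critical point on the cycle to stay on it. The local degree is then constant, so the B\"ottcher coordinate is holomorphic in $g$. Each remaining critical point needs one equation. This makes $s$ equations, and the same count holds at infinity.

For a cycle of parabolic components, the Fatou coordinate is holomorphic in $g$, because the multiplier and the multiplicity are constant. We normalise it with one critical orbit, and need $s-1$ equations.

In total (F) takes $N-k(f)+e(f)$ equations. Therefore every component of $X_0$ has dimension at least $k(f)-e(f)-w_0$. By Section~\ref{SS:siegel}, we may assume that the Siegel disks of $f$ and its $\kappa(f)$ captures persist on $X_0$.

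Fix a repelling cycle of $f$ of period at least $3$, and follow it holomorphically. Let $j\geq0$ be the largest integer such that every neighbourhood of $f$ in $X_0$ contains a map with $j$ critical points landing on this cycle. We shrink $X_0$ so that none of its maps has $j+1$ such critical points, and so that it is closed in a Stein neighbourhood of $f$.

Let $g_0\in X_0$ have $j$ such critical points. Let $X$ be an irreducible component, through $g_0$, of the subset of $X_0$ where these $j$ relations hold. Then
\begin{equation}\label{E:dimX}
\dim X\geq k(f)-e(f)-w_0-j.
\end{equation}
On $X$ the other critical orbits omit the repelling cycle. By Montel's theorem, the regular part $X_{\mathrm{reg}}$ is a stable family. Since $w(g_0)\geq w_0+j$ and $\kappa(g_0)\geq\kappa(f)$, Proposition~\ref{P:area} follows from \eqref{E:dimX} and the next lemma.

\begin{lem}\label{L:small}
If $g_0$ is close enough to $f$, then $\dim X\leq\kappa(f)$.
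\end{lem}

\subsection{Proof of Lemma~\ref{L:small}}
Choose $\delta>0$ so small that the component $B$ of $\{g\in X_0:\|b(g)-b(f)\|\leq\delta\}$ containing $f$ is compact. Choose $R>1$ such that $\{|z|\geq R\}$ lies in the model domain at infinity. Put $\gamma=R^{-2N}$, and fix $\eps>0$ with
\begin{equation}\label{E:eps}
3\eps<\min\{1,\gamma\delta^2\}.
\end{equation}

To each cycle of Fatou components of $f$ we attach a domain $D_g$, for $g\in X_0$. At infinity it is $D_g^\infty=\psi_g^\infty(\{|z|>R\})$. For the other attracting or parabolic cycles it is $\psi_g(D)$, where $D\Subset\Pi$ is a round disk. For a Siegel cycle it is $\psi_g(\D(0,\rho\, r(g)))$, where $\rho<1$. Let $\Omega_g$ be the union of the sets $g^{-i}(D_g)$, over all these domains and all $0\leq i\leq n$, and let
\[A(g)=\area(\C\setminus\Omega_g).\]
The domains $D_g$ vary continuously and have boundaries of zero area, so $A$ is continuous on $X_0$. As $n$, $\rho$ and the disks $D$ increase, $\Omega_f$ exhausts the Fatou set of $f$. Since $J_f$ has zero area, we can fix these choices so that $A(f)<\eps$.

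Call a critical point \emph{free} if it lies in the Julia set at the parameter $f$. For a bounded domain $D_g$, let $p_g$ be the image under $\psi_g$ of the centre of the round disk, and let $U_g$ be the Fatou component containing $D_g$. It is simply connected. Define
\[\beta(g)=\sum_{c}G_g(c)+\sum_{c,\,i,\,D_g}\min\big\{1,\ m(U_g;p_g,g\co i(c))\big\}.\]
The sums run over the free critical points, over $0\leq i\leq n$, and over the bounded domains. A term is taken to be $0$ when $g\co i(c)\notin U_g$. We need four properties of $A$ and $\beta$.

\medskip

\textbf{P1.} The function $\beta$ is continuous and plurisuperharmonic on $X_{\mathrm{reg}}$.

\smallskip

In a stable family $G_g(c)$ is pluriharmonic, the component $U_g$ moves holomorphically, and the condition $g\co i(c)\in U_g$ is open and closed. So P1 follows from Lemma~\ref{L:modulus}.

\medskip

\textbf{P2.} There is $\eta>0$ such that, if $g\in X_0$ and $\beta(g)\leq\eta$, then no free critical point lies in $\Omega_g$.

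\smallskip

If $g\co i(c)\in D^\infty_g$, then $G_g(c)\geq d^{-n}\log R$. If $g\co i(c)$ lies in a bounded $D_g$, the Schwarz lemma applied to $\psi_g$ bounds its hyperbolic distance to $p_g$ in $U_g$, independently of $g$.

\medskip

\textbf{P3.} We have $\beta(g)\to0$ as $g\to f$ in $X_0$.

\smallskip

For a free critical point, $G_g(c)\to0$, and $y=g\co i(c)$ tends to a point of $J_f$. Repelling cycles persist and are dense in $J_f$, so $\dist(y,J_g)\to0$. On the other hand, $\dist(p_g,J_g)$ is bounded below. When $y\in U_g$, Koebe's theorem shows that the hyperbolic distance from $p_g$ to $y$ tends to infinity.

\medskip

\textbf{P4.} Let $(g_t)_{t\in\D}$ be a holomorphic disk in $X_{\mathrm{reg}}$ on which $\beta\leq\eta$ and the $\kappa(f)$ functions $x_c$ of \eqref{E:normalised} are constant. Then $-A(g_t)-2\gamma\|b(g_t)-b(f)\|^2$ is subharmonic.

\smallskip

We index all objects by $t$. For a Siegel cycle we take $\psi_t=\Psi_{g_t}$, $\Pi=\D$ and $D=\D(0,\rho)$. Then every domain has the form $D_t=\psi_t(D)$, with $D$ fixed and $\psi_t$ holomorphic in $t$. For $i\leq n$, consider $\varphi_i(t,z)=\psi_t^{-1}(g_t\co i(z))$. The map $(t,z)\mapsto(t,\varphi_i(t,z))$ is a finite branched covering from $\{(t,z):g_t\co i(z)\in D_t\}$ onto $\D\times D$.

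By P2, its critical values come only from critical points which are not free. Each of these has an iterate with constant coordinate in its model. Hence the critical values lie in $\D\times\Sigma$, for a finite set $\Sigma$. As $\D$ is simply connected, the covering is a product over $\D\times(D\setminus\Sigma)$. The trivialisation extends across $\Sigma$ by the removable singularity theorem. We obtain conformal isomorphisms from the fibre at $t=0$ onto $g_t^{-i}(D_t)$. They are holomorphic in $t$, and their velocity field is $-\partial_t\varphi_i/\partial_z\varphi_i$.

If the domains of $\varphi_i$ and $\varphi_{i'}$ overlap, with $i<i'$, then on the overlap $\varphi_{i'}$ is the composition of $\varphi_i$ with an iterate of the model map. So the two velocity fields agree there. The motions therefore glue to conformal isomorphisms $h_t:\Omega_0\to\Omega_t$, holomorphic in $t$, with $h_t(D^\infty_0)=D^\infty_t$. By \eqref{E:gronwall},
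\[-A(g_t)=-\pi R^2+\pi\sum_{l\geq1}l|b_l(g_t)|^2R^{-2l}+\int_{\Omega_0\setminus D_0^\infty}|h_t'|^2.\]
Each term satisfies the sub-mean value inequality, and $\pi lR^{-2l}\geq2\gamma$ for $l\leq N$. This proves P4.

\medskip

We can now conclude. By P3 and the continuity of $A$, every $g_0$ in some open neighbourhood of $f$ in $X_0$ lies in $B$ and satisfies $A(g_0)<\eps$ and $\beta(g_0)<\eps\eta$. Suppose that $\dim X>\kappa(f)$ for such a $g_0$.

Let $E\not\equiv0$ be a holomorphic function on $X$ which vanishes on the singular set, with $|E|\leq1$ on $X\cap B$. Moving $g_0$ slightly in $X$, we may assume that $E(g_0)\neq0$. Choose $\sigma>0$ with $\sigma\log|E(g_0)|>-\eps$. Consider the function
\[u=-A-\gamma\|b-b(f)\|^2-\beta/\eta+\sigma\log|E|\]
on the set $Q$ of maps $g\in X\cap B$ such that $E(g)\neq0$, $\beta(g)\leq\eta$, and the $\kappa(f)$ captured critical points have the same levels as for $g_0$.

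All four terms of $u$ are non-positive and continuous on $Q$. The set $\{g\in Q:u(g)\geq u(g_0)\}$ stays away from $\{E=0\}$, so it is compact. Thus $u$ attains its maximum at some $g_*\in Q$, and $u(g_*)\geq u(g_0)>-3\eps$. By \eqref{E:eps}, $\|b(g_*)-b(f)\|<\delta$ and $\beta(g_*)<\eta$.

The set $X$ is smooth at $g_*$, of dimension larger than $\kappa(f)$. So there is a non-constant holomorphic disk in $X$ through $g_*$ on which all the $x_c$ are constant. If small enough, it lies in $Q$. By P1 and P4, on this disk $u$ is the sum of a subharmonic function and of $\gamma\|b-b(f)\|^2$. The latter is subharmonic and not harmonic, since $b$ is finite-to-one on $M$. Hence $u$ is a non-constant subharmonic function with an interior maximum. This contradiction proves Lemma~\ref{L:small}, and with it Proposition~\ref{P:area}.\qed

\section{From captured to preperiodic}\label{S:capture}

In this section we exchange a capture for a unit of weight. No hypothesis on area is needed.

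\begin{prop}\label{P:capture}
If $\kappa(g)\geq1$, then $g$ is a limit of polynomials $g'$ with $w(g')>w(g)$ and $\kappa(g')\geq\kappa(g)-1$.
\end{prop}

We shall perturb a rotation number so that the Siegel disk shrinks past its outermost captured point while it keeps the other ones.

\subsection{Iterates close to the identity}\label{SS:identity}
Let $\alpha$ be irrational, with convergents $p_n/q_n$. Let
\[P_{\theta,t}(\zeta)=e^{2i\pi\theta}\zeta+O(\zeta^2)\]
be holomorphic in $(\theta,t,\zeta)$ on a neighbourhood of $\{\alpha\}\times\D\times\D$, and suppose that $P_{\alpha,t}$ is the rotation of angle $\alpha$ for every $t$. Put
\[\chi_{n,t}=P_{p_n/q_n,t}\co{q_n}-\id.\]
This function vanishes at $0$ to order at least $q_n+1$. Call $\eps$ \emph{admissible} if $\eps=[0;a,1,1,\dots]$ for an integer $a\geq2$. The first estimate in the proof below is essentially Jellouli's lemma, see \cite{ACC24}.

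\begin{lem}\label{L:identity}
Let $\eps_n\to0$ be admissible. Put $\theta_n=(p_n+\eps_n)/q_n$ and $F_{n,t}=P_{\theta_n,t}\co{q_n}$. Then, locally uniformly on $\D\times\D$, we have $\chi_{n,t}\to0$ and
\begin{equation}\label{E:F}
F_{n,t}(\zeta)-\zeta=\chi_{n,t}(\zeta)+2i\pi\eps_n\zeta\,(1+o(1)).
\end{equation}
Suppose moreover that $\chi_{n,t}=o(\eps_n)$ uniformly on $T\times\D(0,\rho)$, where $T\Subset\D$ and $\rho<1$. Let $\rho'<\rho$. Then, for $n$ large and $t\in T$, the orbit of $\D(0,\rho')$ under $F_{n,t}$ stays in $\D(0,\rho)$.
\end{lem}

\begin{proof}
Write $q=q_n$ and $\la=e^{2i\pi\alpha}$. On compact sets, $P_{\theta,t}(\zeta)=\la\zeta+O(|\theta-\alpha|)$. For $\theta$ between $p_n/q_n$ and $\theta_n$ we have $|\theta-\alpha|=o(1/q)$. So $P_{\theta,t}\co l(\zeta)=\la^l\zeta+o(1)$, uniformly in $l\leq q$. As $\la^q\to1$, this gives $\chi_{n,t}\to0$.

Let $\xi_t=\partial_\theta P_{\theta,t}|_{\theta=\alpha}$, so that $\xi_t(\zeta)=2i\pi\la\zeta+O(\zeta^2)$. By the chain rule and the irrationality of $\alpha$,
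\[\frac1q\,\partial_\theta P_{\theta,t}\co q(\zeta)=\frac1q\sum_{l=0}^{q-1}\la^{-l-1}\xi_t(\la^l\zeta)+o(1)=2i\pi\zeta+o(1).\]
The error vanishes at $\zeta=0$. Integration in $\theta$ gives \eqref{E:F}.

For the last claim we use Siegel's theorem in the following quantitative form. For each $s<1$ there is $\eta>0$ with this property: if $\dist(l\eps,\Z)\geq\gamma/l$ for all $l\geq1$, and if $F(\zeta)=e^{2i\pi\eps}\zeta+O(\zeta^2)$ satisfies $|F(\zeta)-e^{2i\pi\eps}\zeta|\leq\eta\gamma$ on $\D$, then the orbit of $\D(0,s)$ stays in $\D$. This is what Newton's scheme yields \cite[Section II.6]{CG93}: each step squares the ratio of the error to $\gamma$, up to a factor which depends only on the loss of radius. An admissible $\eps$ satisfies the arithmetic condition with $\gamma=\eps/4$. By \eqref{E:F}, $F_{n,t}(\zeta)=e^{2i\pi\eps_n}\zeta+o(\eps_n)$ on $\D(0,\rho)$, and the claim follows after rescaling.
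\end{proof}

\subsection{A sequence of stable disks}
Put $w=w(g)$ and $\kappa=\kappa(g)$, and assume that Proposition~\ref{P:capture} fails for $g$. Then $g$ has an open neighbourhood $W$ in which no polynomial has both weight larger than $w$ and at least $\kappa-1$ captures. An active critical point can always be made to land on a repelling cycle. Hence:
\begin{itemize}
\item[($*$)] A holomorphic family in $W$ is stable if $w$ units of weight and $\kappa-1$ captures persist along it.
\end{itemize}
All the perturbations below are taken in $W$.

\medskip

\emph{Step 1. Separating the levels.} We may assume that the captured critical points have distinct positive levels. Indeed, near such a point write $g=g(c)+z^l$ in a local coordinate $z$. Replace this by $g(c)+z^l+\phi(z)(az+a')$, where $\phi$ is a cut-off function and $a,a'$ are small and generic. The new critical orbits land on distinct invariant circles. The modification takes place in strictly preperiodic Fatou components, each of which is visited at most once by any orbit. So the new map is quasiconformally conjugate to a polynomial close to $g$, with the same $w$ and $\kappa$. We call this polynomial $g$ again.

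Fix a Siegel cycle which captures a critical point. Let $\alpha_0$ be its rotation number and $m$ its period. Let $c_1$ be the critical point of highest level captured by this cycle.

\medskip

\emph{Step 2. Choosing the rotation number.} Let $Y\subset M$ be the germ defined by the equations of $g$, except the one for the multiplier $\la$ of this cycle. By Lemma~\ref{L:dim}, $\la$ is non-constant on each component of $Y$. Choose a holomorphic disk in $Y$ through $g$ on which $\la$ is non-constant, and which meets the singular set of $Y$ at most at $g$. It contains a continuous path $g_\theta$ with $\la(g_\theta)=e^{2i\pi\theta}$ and $g_{\alpha_0}=g$, where $\theta$ lies in a small closed interval $I$ around $\alpha_0$. For $\theta\neq\alpha_0$, the path extends holomorphically near $\theta$, the set $Y$ is smooth at $g_\theta$, and $\la$ is a submersion there.

Fix $r_1$ with $|y_{c_1}(g)|<r_1<r(g)$, and let
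\[S=\{\theta\in\operatorname{int}I:\ \theta\neq\alpha_0,\ r(g_\theta)>r_1\}.\]
This set is non-empty by \eqref{E:abc}. By the convergence of linearising maps, if $I$ is small and $\theta\in S$, then the $\kappa$ captures persist for $g_\theta$, and $c_1$ still has the strictly highest level among those in our cycle.

Given $\alpha\in S$, translate the marked periodic point to the origin, and express $g_\theta\co m$ in a linearising coordinate $\D\to\Delta_{g_\alpha}$. We obtain a family as in Section~\ref{SS:identity}, without the parameter $t$, and hence functions $\chi_n$. We claim that, for some $\alpha\in S$ and some $\rho<1$,
\begin{equation}\label{E:lower}
\limsup_{n\to\infty}\frac1{q_n}\log\max_{|\zeta|\leq\rho}|\chi_n(\zeta)|>-\infty.
\end{equation}

Suppose not. For any $\alpha\in S$, apply Lemma~\ref{L:identity} with admissible $\eps_n\sim e^{-2q_n}$. Every compact subset of $\Delta_{g_\alpha}$ is contained in $\Delta_{g_{\theta_n}}$ for large $n$, so $\theta_n\in S$ for large $n$. Therefore each of the open sets
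\[\{\theta:\ 0<|q\theta-p|<e^{-q}\text{ for some coprime }p,q\text{ with }q\geq l\},\qquad l\geq1,\]
meets $\overline S$ in a dense subset. By Baire's theorem, some $\theta\in\overline S$ lies in all of them. This $\theta$ is not a Brjuno number, while $r(g_\theta)\geq r_1$ by upper semicontinuity. This contradicts Theorem~\ref{th:douady}. From now on $\alpha\in S$ satisfies \eqref{E:lower}.

\medskip

\emph{Step 3. Adding a second parameter.} Near $g_\alpha$, the set $Z=Y\cap\{\la=e^{2i\pi\alpha}\}$ is a manifold, and it is stable by ($*$). The holomorphic function $x=x_{c_1}$ is non-constant on $Z$. Indeed, stretch quasiconformally the invariant annulus between the orbit of $c_1$ and the boundary of the Siegel disk, and spread the Beltrami form by the dynamics. This gives a path in $Z$ along which the level $|x|$ changes.

We can thus choose a holomorphic family $g_{\theta,t}$ in $Y$, for $\theta$ near $\alpha$ and $t\in\D$, with multiplier $e^{2i\pi\theta}$ and $g_{\theta,0}=g_\theta$, such that $x(t)=x(g_{\alpha,t})$ is non-constant. After rescaling $t$, there are $\rho_1<\rho_2<\rho_3$ such that, for all $t$, we have $|x(t)|>\rho_3$, while our other captures in the same cycle have level less than $\rho_1$ for $g_{\alpha,t}$. The captures in the other Siegel cycles persist throughout the family, since their multipliers are constant on $Y$.

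With the periodic point at the origin, put
\[\Psi_t=\Psi_{g_{\alpha,t}},\qquad P_{\theta,t}=\Psi_t^{-1}\circ g_{\theta,t}\co m\circ\Psi_t.\]

\medskip

\emph{Step 4. Shrinking the Siegel disk.} In what follows we pass to subsequences freely. Let
\[M_n(\tau)=\max\{|\chi_{n,t}(\zeta)|:\ |t|\leq\tau,\ |\zeta|\leq\rho_2\},\qquad \omega=\log(\rho_3/\rho_2).\]
For $\tau<1$ we have $M_n(\tau)\to0$. By \eqref{E:lower} and the three circles theorem, $M_n(0)\geq e^{-Cq_n}$ for some $C$. So $q_n^{-1}\log M_n$ is non-decreasing on $[0,1/2]$, with values in $[-C,0]$. By the pigeonhole principle, there are $\tau<\tau'\leq1/2$, independent of $n$, with
\[M_n(\tau')\leq e^{\omega q_n/2}M_n(\tau).\]
Choose admissible $\eps_n\sim M_n(\tau')$, and define $\theta_n$ and $F_{n,t}$ as in Lemma~\ref{L:identity}. Choose $t_n$ with $|t_n|\leq\tau$ at which $M_n(\tau)$ is attained, and assume that $t_n\to t_*$.

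Since $\chi_{n,t}$ vanishes to order larger than $q_n$ at $0$, the Schwarz lemma gives
\begin{align}
&\chi_{n,t}(\zeta)=o(\eps_n)\quad\text{for }|t|\leq\tau',\ |\zeta|\leq(\rho_1+\rho_2)/2,\label{E:inside}\\
&\max_{|\zeta|=\rho_3}|\chi_{n,t_n}(\zeta)|\geq e^{\omega q_n}M_n(\tau)\geq e^{\omega q_n/2}M_n(\tau').\label{E:outside}
\end{align}
By \eqref{E:inside} and Lemma~\ref{L:identity}, for large $n$ and $|t|\leq\tau'$, the Siegel disk of $g_{\theta_n,t}$ contains $\Psi_t(\D(0,\rho_1))$. So our $\kappa-1$ captures other than $c_1$ persist. As $\theta_n$ is irrational, ($*$) shows that \emph{the family $(g_{\theta_n,t})_{|t|<\tau'}$ is stable for all large $n$}.

\subsection{The limit motion preserves levels}
Let $h_{n,t}$ be the motion of the Julia set and of the periodic points of this family, based at $t_n$ and extended to $\C$. Repelling cycles of $g_{\alpha,t}$ persist under perturbation, so these motions form a normal family. We may assume that they converge to a holomorphic motion $h_t$ based at $t_*$. This limit follows the repelling cycles of $g_{\alpha,t}$. Hence it follows the Julia set and the Siegel disk of $g_{\alpha,t}$.

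Fix $t'$ with $|t'|<\tau'$ and $|x(t')|\neq|x(t_*)|$. The maps
\[H_n=\Psi_{t'}^{-1}\circ h_{n,t'}\circ\Psi_{t_n}\]
are uniformly quasiconformal, and converge locally uniformly to a homeomorphism $H$ of $\D$ which fixes $0$. Write $F_n=F_{n,t_n}$ and $\tilde F_n=F_{n,t'}$. Let $J_n,\tilde J_n\subset\D$ be the Julia sets of $g_{\theta_n,t_n}$ and $g_{\theta_n,t'}$, read in the coordinates $\Psi_{t_n}$ and $\Psi_{t'}$. On $J_n$, the map $H_n$ conjugates the two dynamics.

Consider the subharmonic functions
\[u_n=\frac1{q_n}\log|F_n-\id|,\qquad\tilde u_n=\frac1{q_n}\log|\tilde F_n-\id|.\]
They are negative on any compact set for large $n$. By \eqref{E:F} and \eqref{E:inside}, on $\D(0,\rho_1)\setminus\{0\}$ both tend to the finite constant $\ell=\lim q_n^{-1}\log\eps_n$. So we may assume that they converge in $L^1_{\mathrm{loc}}(\D)$ to subharmonic functions.

The map $F_n$ commutes with $P_{\theta_n,t_n}$, which tends to the rotation of angle $\alpha$. Thus $u_n\circ P_{\theta_n,t_n}-u_n\to0$, and the limit of $u_n$ is invariant under an irrational rotation. The same holds for $\tilde u_n$. The limits therefore have the form $V(\log|\zeta|)$ and $\tilde V(\log|\zeta|)$, where $V$ and $\tilde V$ are convex, non-decreasing and non-positive on $(-\infty,0)$.

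By \eqref{E:F}, \eqref{E:outside} and Hartogs' lemma, $V(\log\rho_3)\geq\ell+\omega/2$. So there is $s_0<\log\rho_3$ such that $V$ has positive slope on $[s_0,0)$. By the convergence of the Riesz measures, at each point $s$ where $V$ is differentiable,
\begin{equation}\label{E:count}
\#\{\text{fixed points of $F_n$ in }\D(0,e^s)\}=q_n\,(V'(s)+o(1)),
\end{equation}
counting multiplicities. The same formula holds for $\tilde F_n$ and $\tilde V$.

\medskip

\textbf{P5.} Let $s<0$ and let $n$ be large. If $F_n$ has a non-zero fixed point in $\D(0,e^s)$, then $J_n$ meets the circle $|\zeta|=e^s$. The same holds for $\tilde F_n$ and $\tilde J_n$.

\smallskip

Suppose that the corresponding curve $\Gamma$ in the dynamical plane lies in a Fatou component. If this component is bounded, it contains the disk bounded by $\Gamma$. It is then the Siegel disk, which has no periodic point other than $0$.

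Otherwise the Green function $G$ satisfies $0<a<\min_\Gamma G$ for some $a$. Let $O$ and $O'$ be the components of $\{G<a\}$ and $\{G<a/d^m\}$ which contain $0$. They lie inside $\Gamma$, where the return map is univalent. This map sends $O'\Subset O$ onto $O$, so $0$ is repelling, which is false.

\medskip

\textbf{P6.} For $s\in(s_0,0)$, the map $H$ sends the circle of radius $e^s$ onto a circle centred at $0$, of radius $e^{\sigma(s)}$ say. Moreover $H(x(t_*))=x(t')$.

\smallskip

Assume that the sets $J_n$ converge in the Hausdorff sense. Their limit is invariant under the rotation of angle $\alpha$. By \eqref{E:count} and P5, it meets each of these circles, so it contains them. Thus $H$ commutes with the rotation on these circles, which gives the first claim.

Let $y_n(t)$ be the chosen iterate of $c_1$ under $g_{\theta_n,t}$, so that $y_n(t)\to y(t)=\Psi_t(x(t))$. As $|x(t_*)|>\rho_3$, there are points $z_n\to y(t_*)$ in the Julia sets of $g_{\theta_n,t_n}$. By stability, $y_n(t)-h_{n,t}(z_n)$ vanishes either identically or nowhere. Its limit vanishes at $t_*$. By Hurwitz's theorem, $y(t)=h_t(y(t_*))$ for all $t$.

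\medskip

The function $\sigma$ is continuous and increasing, and $\sigma(s)\to0$ as $s\to0$.

\medskip

\textbf{P7.} We have $\tilde V'(\sigma(s))=V'(s)$ for all $s\in(s_0,0)$ outside a countable set.

\smallskip

The map $H_n$ matches the fixed points of $F_n$ with those of $\tilde F_n$, with their multiplicities. So P7 follows from \eqref{E:count}, P6 and the convergence of $H_n$. In particular $\tilde V$ has positive slope on $\sigma((s_0,0))$. By P5, $\tilde J_n$ meets each of the corresponding circles for large $n$.

\medskip

\textbf{P8.} We have $\tilde V(\sigma(s))=V(s)$ for all $s\in(s_0,0)$.

\smallskip

Subharmonic functions which converge in $L^1_{\mathrm{loc}}$ also converge in $W^{1,1}_{\mathrm{loc}}$. Along a subsequence, the convergence is therefore uniform on almost every circle centred at $0$. Take $s$ such that $\tilde u_n$ converges uniformly on the circle of radius $e^{\sigma(s)}$. Choose $\tilde z_n\in\tilde J_n$ on this circle, and put $z_n=H_n^{-1}(\tilde z_n)$. Then $|z_n|\to e^s$, and $a_n=\tilde F_n(\tilde z_n)-\tilde z_n$ satisfies
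\[q_n^{-1}\log|a_n|\to\tilde V(\sigma(s)).\]

As $V$ is strictly increasing on $(s_0,0)$, we have $V(s)<0$. Let $\delta>0$ satisfy $V(s)+2\delta<0$, and let $l_n$ be the integer part of $e^{-q_n(V(s)+2\delta)}$. By Hartogs' lemma, $|F_n-\id|\leq e^{q_n(V(s)+\delta)}$ on a fixed neighbourhood of the circle of radius $e^s$. So the first $l_n$ iterates of $z_n$ under $F_n$ stay within $e^{-\delta q_n}$ of $z_n$. The maps $H_n$ are uniformly H\"older on compact sets. Hence, for some $\delta'>0$, the first $l_n$ iterates of $\tilde z_n$ under $\tilde F_n$ stay within $e^{-\delta'q_n}$ of $\tilde z_n$.

By Hartogs' lemma again, $|\tilde F_n-\id|\leq|a_n|e^{o(q_n)}$ on $\D(\tilde z_n,1/q_n)$. The Schwarz lemma then gives $\tilde F_n-\id=a_n(1+o(1))$ on $\D(\tilde z_n,e^{-\delta'q_n})$. Adding the $l_n$ steps, we get $l_n|a_n|\leq2e^{-\delta'q_n}$, and so $\tilde V(\sigma(s))\leq V(s)+2\delta$.

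Letting $\delta\to0$, we obtain $\tilde V\circ\sigma\leq V$ on a dense subset of $(s_0,0)$, and hence everywhere on it by continuity. The reverse inequality is proved in the same way with $H_n^{-1}$.

\begin{proof}[Proof of Proposition~\ref{P:capture}]
By P8, the strictly increasing functions $V|_{(s_0,0)}$ and $\tilde V|_{\sigma((s_0,0))}$ have the same range. Their inverses are concave. By P7 and P8, these inverses have the same derivative outside a countable set, so they differ by a constant. Thus $\sigma(s)-s$ is constant, and letting $s\to0$ gives $\sigma(s)=s$. By P6, $|x(t')|=|x(t_*)|$. This contradicts the choice of $t'$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

We first combine Sections~\ref{S:weight} and~\ref{S:capture}. For a cubic polynomial with a fixed Siegel disk and a captured critical point, the following lemma recovers the main theorem of \cite{ACC24}.

\begin{lem}\label{L:sum}
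For every $g\in\poly_d$ we have $\rank(g)\geq w(g)+\kappa(g)$.
\end{lem}

\begin{proof}
If $\kappa(g)=0$, this is Proposition~\ref{P:weight}. Otherwise, by Proposition~\ref{P:capture}, $g$ is a limit of maps $g'$ with $w(g')>w(g)$ and $w(g')+\kappa(g')\geq w(g)+\kappa(g)$. Weights are at most $N$, and the supports are closed. The lemma follows by downward induction on the weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{P:area} and Lemma~\ref{L:sum}, $f$ is a limit of polynomials of rank at least $k(f)-e(f)$. This gives the lower bound.

For the upper bound, mark the critical points. Then $\tbif=T_1+\dots+T_N$, where $T_i=dd^cG_g(c_i)$ is supported on the set where $c_i$ is active, and $T_i\wedge T_i=0$ \cite{DF08}. If $c_i$ lies in an attracting basin of $f$, then $T_i$ vanishes near $f$. So at most $k(f)$ of the $T_i$ are non-zero near $f$, and $\tbif^{k(f)+1}$ vanishes there.
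\end{proof}

\begin{thebibliography}{AGMV19}

\bibitem[ABC04]{ABC04} A.~Avila, X.~Buff and A.~Ch\'eritat, \emph{Siegel disks with smooth boundaries}, Acta Math. \textbf{193} (2004), 1--30.

\bibitem[ACC24]{ACC24} M.~Astorg, D.~Cheraghi and A.~Ch\'eritat, \emph{Cubic Siegel polynomials and the bifurcation measure}, arXiv:2410.20179.

\bibitem[AGMV19]{AGMV19} M.~Astorg, T.~Gauthier, N.~Mihalache and G.~Vigny, \emph{Collet, Eckmann and the bifurcation measure}, Invent. Math. \textbf{217} (2019), 749--797.

\bibitem[BB07]{BB07} G.~Bassanelli and F.~Berteloot, \emph{Bifurcation currents in holomorphic dynamics on $\mathbb P^k$}, J. Reine Angew. Math. \textbf{608} (2007), 201--235.

\bibitem[BC12]{BC12} X.~Buff and A.~Ch\'eritat, \emph{Quadratic Julia sets with positive area}, Ann. of Math. \textbf{176} (2012), 673--746.

\bibitem[BCR26]{BCR26} X.~Buff, A.~Ch\'eritat and P.~Roesch, \emph{Biggest bounded type Siegel disks of monic polynomials include those that stick to all critical points}, arXiv:2606.24833.

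\bibitem[BE09]{BE09} X.~Buff and A.~Epstein, \emph{Bifurcation measure and postcritically finite rational maps}, in Complex Dynamics: Families and Friends, A~K~Peters, 2009, 491--512.

\bibitem[CG93]{CG93} L.~Carleson and T.~Gamelin, \emph{Complex Dynamics}, Springer, 1993.

\bibitem[Ch20]{Ch20} A.~Ch\'eritat, \emph{On the size of Siegel disks with fixed multiplier for cubic polynomials}, arXiv:2003.13337.

\bibitem[DeM01]{DeM01} L.~DeMarco, \emph{Dynamics of rational maps: a current on the bifurcation locus}, Math. Res. Lett. \textbf{8} (2001), 57--66.

\bibitem[DF08]{DF08} R.~Dujardin and C.~Favre, \emph{Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. \textbf{130} (2008), 979--1032.

\bibitem[DLZ26]{DLZ26} D.~Dudko, Y.~Luo and R.~Zhang, \emph{Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials}, arXiv:2610.37468.

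\bibitem[Du13]{Du13} R.~Dujardin, \emph{The supports of higher bifurcation currents}, Ann. Fac. Sci. Toulouse Math. \textbf{22} (2013), 445--464.

\bibitem[Ep99]{Ep99} A.~Epstein, \emph{Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality}, arXiv:math/9902158.

\bibitem[Ga12]{Ga12} T.~Gauthier, \emph{Strong bifurcation loci of full Hausdorff dimension}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 947--984.

\bibitem[Ga14]{Ga14} T.~Gauthier, \emph{Higher bifurcation currents, neutral cycles and the Mandelbrot set}, Indiana Univ. Math. J. \textbf{63} (2014), 917--937.

\bibitem[Ge26]{Ge26} L.~Geyer, \emph{Brjuno optimality and small cycles for rational maps and meromorphic functions of finite type}, arXiv:2612.29380.

\bibitem[IM20]{IM20} H.~Inou and S.~Mukherjee, \emph{On the support of the bifurcation measure of cubic polynomials}, Math. Ann. \textbf{378} (2020), 1--12.

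\bibitem[Ly83]{Ly83} M.~Lyubich, \emph{Some typical properties of the dynamics of rational mappings}, Russian Math. Surveys \textbf{38} (1983), 154--155.

\bibitem[McM87]{McM87} C.~McMullen, \emph{Families of rational maps and iterative root-finding algorithms}, Ann. of Math. \textbf{125} (1987), 467--493.

\bibitem[McM94]{McM94} C.~McMullen, \emph{Complex Dynamics and Renormalization}, Princeton University Press, 1994.

\bibitem[McM00]{McM00} C.~McMullen, \emph{The moduli space of Riemann surfaces is K\"ahler hyperbolic}, Ann. of Math. \textbf{151} (2000), 327--357.

\bibitem[Mi15]{Mi15} H.~Miyachi, \emph{Extremal length functions are log-plurisubharmonic}, arXiv:1505.06785.

\bibitem[MSS83]{MSS83} R.~Ma\~n\'e, P.~Sad and D.~Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{16} (1983), 193--217.

\bibitem[Sl91]{Sl91} Z.~S\l odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. \textbf{111} (1991), 347--355.

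\bibitem[Za16]{Za16} S.~Zakeri, \emph{Conformal fitness and uniformization of holomorphically moving disks}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1023--1049.

\end{thebibliography}

\end{document}
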